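\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\app}{\phi_{\mathrm{app}}}

\begin{document}

\title[Thin waveguides in uniform magnetic fields]{A short proof that thin curved waveguides have bound states in every uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the magnetic Dirichlet Laplacian on a thin curved strip has an eigenvalue below its essential spectrum, whatever the intensity of the uniform field. This gives a short proof, under weaker assumptions, of the theorem by which Bon-Lavigne, Le Treust, Raymond and Royer disproved a conjecture of Duclos and Exner.
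\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This note is about the bound states created by bending a planar waveguide, and about their persistence in a uniform magnetic field.

\subsection{The waveguide}
Consider a smooth injective curve $\gamma:\R\to\R^2$, parametrized by arc length. Its normal is $\mathbf N=(\gamma')^\perp$, with $(x_1,x_2)^\perp=(-x_2,x_1)$, and its curvature $\kappa$, given by $\gamma''=\kappa\mathbf N$, is assumed to have compact support. We take $\delta>0$ so small that $\delta|\kappa|\leq\frac12$ and that $\Theta(s,t)=\gamma(s)+t\mathbf N(s)$ is injective on $\R\times[-\delta,\delta]$. The waveguide is
\[
\Omega=\Theta\big(\R\times(-\delta,\delta)\big)\,.
\]
Functions on $\Omega$ are identified with functions of $(s,t)$. With $a=1-t\kappa(s)$, we have
\[
\mathrm dx=a\dd s\dd t\,,\qquad |\nabla u|^2=a^{-2}|\partial_su|^2+|\partial_tu|^2\,,\qquad a\Delta=\partial_sa^{-1}\partial_s+\partial_ta\,\partial_t\,.
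\]

\subsection{The magnetic Laplacian}
Let $\mathbf A$ be a smooth vector field on $\overline\Omega$ with $\operatorname{curl}\mathbf A=1$. For $B>0$, let $\mathscr L_B$ be the selfadjoint operator associated with the closure of the form
\[
Q(\psi)=\|(-i\nabla-B\mathbf A)\psi\|^2-B\|\psi\|^2\,,\qquad \psi\in\mathscr C_0^\infty(\Omega)\,.
\]
Its semiclassical version, with $h=B^{-1}$, is the Dirichlet realization of
\[
\mathscr P_h=(-ih\nabla-\mathbf A)^2-h=h^2\mathscr L_{B}\,.
\]
As $\Omega$ is simply connected, all choices of $\mathbf A$ give unitarily equivalent operators. We will choose $\mathbf A$ bounded, so that the form domain is $H^1_0(\Omega)$.

\subsection{The conjecture of Duclos and Exner}
Without magnetic field, a bent strip with straight ends always has discrete spectrum \cite{GJ92,DE95}. A compactly supported field can remove it \cite{EK05,KR14}, and Duclos and Exner conjectured that a strong uniform field does so too; see \cite[Section 1.3]{BLRR} for the history.

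Bon-Lavigne, Le Treust, Raymond and Royer refuted this in \cite[Theorem 1.1]{BLRR}. Their theorem states that, if $\kappa^2$ has a unique maximum and this maximum is non-degenerate, then there are $\delta_0,h_0>0$ such that $\inf\mathrm{sp}(\mathscr P_h)<\inf\mathrm{sp}_{\mathrm{ess}}(\mathscr P_h)$ for $\delta<\delta_0$ and $h<h_0$. They show that the torsion function of $\Omega$ has a unique, non-degenerate extremum, and they estimate the energy of a holomorphic function cut off in a boundary layer. Their approach builds on \cite{EKP16,HP17,BLTRS21}, and it was later adapted to the Dirac operator in \cite{LRR24}.

\subsection{Main result}
We prove the following statement.

\begin{theorem}\label{thm.main}
Suppose that $\kappa$ is not identically zero. There is $\delta_0>0$, depending only on $\gamma$, such that, for every $\delta\in(0,\delta_0)$ and every $h>0$,
\[
\inf\mathrm{sp}(\mathscr P_h)<\inf\mathrm{sp}_{\mathrm{ess}}(\mathscr P_h)\,.
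\]
Hence the discrete spectrum of $\mathscr P_h$ is not empty.
\end{theorem}

This contains \cite[Theorem 1.1]{BLRR}, with any $h_0$. In particular $h_0$ does not depend on $\delta$, a point that an asymptotic analysis $h\to0$ at fixed $\delta$ leaves open.

Both sides of the inequality will be compared with the lowest Dirichlet eigenvalue $\Lambda$ of
\[
-\partial_t^2+B^2t^2-B\qquad\text{on }(-\delta,\delta)\,.
\]
The corresponding eigenfunction $g$ is even and can be taken positive. We have $\Lambda\|g\|^2=\|g'+Btg\|^2$, and thus $\Lambda>0$, since $e^{-Bt^2/2}$ does not vanish at $\pm\delta$. We never need to estimate $\Lambda$ further.

\begin{proposition}\label{prop.ess}
For every $B>0$, we have $\inf\mathrm{sp}_{\mathrm{ess}}(\mathscr L_B)\geq\Lambda$.
\end{proposition}

On a straight strip, the function $\phi=t^2/2$ satisfies $\Delta\phi=1$ and $|\nabla\phi|^2-2\phi=0$. The next proposition says that bending makes the second quantity positive on average. It does not involve the magnetic field, and it alone determines $\delta_0$.

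\begin{proposition}\label{prop.phi}
Suppose that $\kappa$ is not identically zero. There is $\delta_0>0$ such that the following holds for $\delta\in(0,\delta_0)$. There exists a bounded real function $\phi\in\mathscr C^\infty(\overline\Omega)$, with bounded gradient, such that
\[
\Delta\phi=1\,,\qquad \phi\leq\tfrac{\delta^2}{2}\,,\qquad \phi_{|\partial\Omega}=\tfrac{\delta^2}{2}\,,\qquad |\nabla\phi|^2-2\phi\in L^1(\Omega)\,,
\]
and, for every continuous and strictly decreasing $G:(-\infty,\frac{\delta^2}2]\to[0,+\infty)$,
\begin{equation}\label{eq.key}
\int_\Omega G(\phi)\big(|\nabla\phi|^2-2\phi\big)\dd x>0\,.
\end{equation}
\end{proposition}

From now on, $\mathbf A=\nabla\phi^\perp$. Our test function is $g$, viewed as a function of $t^2/2$ and evaluated at $\phi$. Its energy relative to $\Lambda$ is exactly the opposite of the integral in \eqref{eq.key}, for an admissible $G$. This leads to the upper bound.

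\begin{proposition}\label{prop.up}
For $\kappa$ and $\delta$ as in Proposition \ref{prop.phi} and every $B>0$, we have $\inf\mathrm{sp}(\mathscr L_B)<\Lambda$.
\end{proposition}

Theorem \ref{thm.main} is the combination of Propositions \ref{prop.ess} and \ref{prop.up}. The proof needs no study of the critical points of $\phi$, no Agmon estimate, no boundary layer and no limit in $h$.

Several of its ingredients are borrowed. Up to sign and an additive constant, $\phi$ is the torsion function. It is the function used in \cite{BLRR}, following \cite{HP17,BLTRS21}, and the polynomial \eqref{eq.app} is, after rescaling, the approximation found in \cite[Section 3.2]{BLRR}. The expression $|\nabla\phi|^2-2\phi$ is the classical $P$-function of the torsion problem \cite{S81}. Payne \cite{P81} combined it with one-dimensional profiles to obtain non-magnetic \emph{lower} bounds on convex domains. Test functions that are constant on the level sets of the torsion function were used for the magnetic Neumann Laplacian in \cite{KL23,CLPS24}. The slow cutoff of a threshold state comes from \cite{GJ92,DE95}. What we add is the inequality \eqref{eq.key} and the monotonicity of the weight $G$ produced by $g$.

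Propositions \ref{prop.ess}, \ref{prop.phi} and \ref{prop.up} are proved in Sections \ref{sec.ess}, \ref{sec.phi} and \ref{sec.up}, respectively. No result of \cite{BLRR} is used.

\section{The essential spectrum}\label{sec.ess}

We prove Proposition \ref{prop.ess} by the standard localization argument of Persson. Let $\operatorname{supp}\kappa\subset[-s_0,s_0]$, and let $\psi\in\mathscr C_0^\infty(\Omega)$ be supported in one of the two straight ends $\{\pm s>s_0\}$. There we can change the gauge to $(-t,0)$, and the Fourier transform in $s$ gives
\[
Q(\psi)=\int_\R\int_{-\delta}^\delta\Big(|\partial_t\hat\psi|^2+\big((\xi+Bt)^2-B\big)|\hat\psi|^2\Big)\dd t\dd\xi\,.
\]
Fix $\xi$, put $u=\hat\psi(\xi,\cdot)$, and let $u^*\in H^1_0(-\delta,\delta)$ be the symmetric decreasing rearrangement of $|u|$. The rearrangement inequalities \cite[Chapter 3 and Lemma 7.17]{LL} give
\[
\|u^*\|=\|u\|\,,\qquad\|(u^*)'\|\leq\|u'\|\,,\qquad\|Btu^*\|\leq\|(\xi+Bt)u\|\,.
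\]
The inner integral is therefore at least $\Lambda\|u\|^2$, and $Q(\psi)\geq\Lambda\|\psi\|^2$.

Now take smooth real functions $\chi_1,\chi_2$ of $s$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ has compact support and $\chi_2=0$ near $[-s_0,s_0]$. For $\psi\in\mathscr C_0^\infty(\Omega)$, the localization formula gives
\[
Q(\psi)=\sum_{j=1}^2\Big(Q(\chi_j\psi)-\|\psi\nabla\chi_j\|^2\Big)\geq\Lambda\|\psi\|^2-C_B\|\psi\|^2_{L^2(K)}\,,
\]
where $K\subset\Omega$ is bounded, and $K$ and $C_B$ do not depend on $\psi$. This inequality extends to $H^1_0(\Omega)$. If $\lambda\in\mathrm{sp}_{\mathrm{ess}}(\mathscr L_B)$, there is a normalized sequence $\psi_n\rightharpoonup0$ with $Q(\psi_n)\to\lambda$. It is bounded in $H^1_0(\Omega)$, so it tends to $0$ in $L^2(K)$ by Rellich's theorem. Hence $\lambda\geq\Lambda$.\qed

\section{The function \texorpdfstring{$\phi$}{phi}}\label{sec.phi}

This section contains the proof of Proposition \ref{prop.phi}. The constants, including those in $\OO(\cdot)$, and the smallness conditions on $\delta$ depend only on $\gamma$. We set $\rho(s)=(1+s^2)^{-1}$, so that $\kappa$, $\rho$ and their derivatives are $\OO(\rho)$.

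\subsection{Construction of \texorpdfstring{$\phi$}{phi}}
Let
\begin{equation}\label{eq.app}
\app=\frac{t^2}2-\frac\kappa6\,t(\delta^2-t^2)-\frac{\kappa^2}{24}(\delta^2-t^2)(\delta^2+3t^2)\,.
\end{equation}
With $p=(\delta^2-3t^2)/6$, we have
\begin{equation}\label{eq.dt}
\partial_t\app=t-\kappa p-\kappa^2tp\,,\qquad a\,\partial_t\app=t-\frac{\kappa t^2}2-\frac{\kappa\delta^2}6+\kappa^3t^2p\,.
\end{equation}

\begin{lemma}\label{lem.phi}
For small $\delta$, there is a real function $r\in\mathscr C^\infty(\overline\Omega)$ such that $\phi=\app+r$ satisfies $\Delta\phi=1$, and
\[
|r|\leq C\delta^3(\delta^2-t^2)\rho\,,\qquad|\nabla r|\leq C\delta^4\rho\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.dt}, $\partial_t(a\,\partial_t\app)=a+\OO(\delta^3\rho)$. The $s$-derivatives of $\app$ are also $\OO(\delta^3\rho)$. Thus $f=1-\Delta\app$ satisfies $|f|\leq C\delta^3\rho$. The Poincar\'e inequality in $t$ and the Lax--Milgram lemma provide $r\in H^1_0(\Omega)$ with $\Delta r=f$, and $r$ is smooth up to the boundary.

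The barrier $\beta=(\delta^2-t^2)\rho$ lies in $H^1_0(\Omega)$ and satisfies $-\Delta\beta=(2+\OO(\delta))\rho\geq\rho$. Hence $-\Delta(C\delta^3\beta\pm r)\geq0$. Testing against the negative part of $C\delta^3\beta\pm r$, we get $|r|\leq C\delta^3\beta$.

In the variables $(\sigma,\tau)=(s/\delta,t/\delta)\in\R\times(-1,1)$, the equation reads
\[
\partial_\sigma(a^{-1}\partial_\sigma r)+\partial_\tau(a\,\partial_\tau r)=\delta^2af\,,
\]
with $\frac12\leq a\leq\frac32$ and $a$ bounded in $\mathscr C^1$ uniformly in $\delta$. The local gradient estimate up to the boundary \cite[Corollary 8.36]{GT} gives, for every $\sigma_0$,
\[
\sup_{|\sigma-\sigma_0|\leq1}|\nabla_{\sigma,\tau}r|\leq C\sup_{|\sigma-\sigma_0|\leq2}\big(|r|+\delta^2|f|\big)\leq C\delta^5\rho(\delta\sigma_0)\,.
\]
This is the bound on $\nabla r$.
\end{proof}

The lemma shows that $\phi$ and $\nabla\phi$ are bounded, that $\frac{\delta^2}2-\phi=(\delta^2-t^2)\big(\frac12+\OO(\delta)\big)$, and that $|\nabla\phi|^2-2\phi=\OO(\rho)$. Only \eqref{eq.key} remains to be proved.

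\subsection{Proof of \texorpdfstring{\eqref{eq.key}}{the integral inequality}}
From \eqref{eq.app}, \eqref{eq.dt} and Lemma \ref{lem.phi},
\begin{align*}
(\partial_t\phi)^2-2\phi&=\tfrac23\kappa t^3+\kappa^2\big(\tfrac19\delta^4-\tfrac13\delta^2t^2+t^4\big)+\OO(\delta^5\rho)\,,\\
\tfrac43\kappa\,\phi\,\partial_t\phi&=\tfrac23\kappa t^3+\kappa^2\big(-\tfrac13\delta^2t^2+\tfrac59t^4\big)+\OO(\delta^5\rho)\,.
\end{align*}
Multiplying the first line by $a=1-t\kappa$ and subtracting the second, we find
\[
a\big((\partial_t\phi)^2-2\phi\big)=\tfrac43\kappa\,\phi\,\partial_t\phi+\tfrac19\kappa^2(\delta^4-2t^4)+\OO(\delta^5\rho)\,.
\]
Since $t^4\leq\delta^2t^2$ and $t^2=2\phi+\OO(\delta^3)$, it follows that
\begin{equation}\label{eq.point}
a\big(|\nabla\phi|^2-2\phi\big)\geq\tfrac43\kappa\,\phi\,\partial_t\phi+\tfrac19\kappa^2\delta^2(\delta^2-4\phi)-C\delta^5\rho\,.
\end{equation}

We multiply \eqref{eq.point} by $G(\phi)$ and integrate in $t$, at fixed $s$. Put
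\[
m(s)=\int_{-\delta}^\delta G(\phi(s,t))\dd t\,.
\]
The first term on the right contributes nothing, because $G(\phi)\phi\,\partial_t\phi$ is the $t$-derivative of a function of $\phi$, and $\phi(s,\delta)=\phi(s,-\delta)$. In the second term, $G(\phi)$ and $\delta^2-4\phi$ are both decreasing functions of $\phi$. By Chebyshev's integral inequality, the mean of their product is at least the product of their means:
\[
\int_{-\delta}^\delta G(\phi)(\delta^2-4\phi)\dd t\geq\frac{m(s)}{2\delta}\int_{-\delta}^\delta(\delta^2-4\phi)\dd t=m(s)\Big(\frac{\delta^2}3+\OO(\delta^3)\Big)\,.
\]
Therefore, for some $C_1>0$,
\begin{equation}\label{eq.wm}
\int_\Omega G(\phi)\big(|\nabla\phi|^2-2\phi\big)\dd x\geq\delta^4\int_\R w(s)m(s)\dd s\,,\qquad w=\frac{\kappa^2}{27}-C_1\delta\rho\,.
\end{equation}

It remains to check that $m$ is not too large where $w$ is negative. Fix an interval $I$, with $0<|I|<\infty$, on which $|\kappa|\geq\kappa_0>0$, and let
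\[
c=\frac{\kappa_0^2}{48}\,,\qquad M=\int_0^{\delta/2}G(t^2-c\delta^4)\dd t>0\,.
\]
The following two observations hold for small $\delta$.
\begin{itemize}
\item Let $s\in I$. Then $w(s)\geq\kappa_0^2/54$. If $|t|\leq\delta/2$ and $t\kappa(s)\geq0$, then \eqref{eq.app} gives
\[
\phi\leq\tfrac12t^2-\tfrac1{24}\kappa_0^2\delta^4+C\delta^5\leq t^2-c\delta^4\,.
\]
Hence $m(s)\geq M$.
\item Let $w(s)<0$. Then $\kappa(s)^2\leq27C_1\delta$. As $\frac16|\kappa t|\delta^2\leq\frac14t^2+\frac1{36}\kappa^2\delta^4$, we get from \eqref{eq.app} that, for all $t$,
\[
\phi\geq\tfrac14t^2-C\delta^5\geq(t/2)^2-c\delta^4\,.
\]
Hence $m(s)\leq4M$.
\end{itemize}
Since $w\geq-C_1\delta\rho$ and $\int_\R\rho=\pi$, we conclude that
\[
\int_\R w(s)m(s)\dd s\geq M\Big(\frac{\kappa_0^2|I|}{54}-4\pi C_1\delta\Big)\,.
\]
This is positive for $\delta<\delta_0$, with $\delta_0$ independent of $G$. With \eqref{eq.wm}, it proves \eqref{eq.key}.\qed

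\section{Upper bound for the bottom of the spectrum}\label{sec.up}

We turn to Proposition \ref{prop.up}, with $B>0$ arbitrary.

\subsection{The transverse profile}
The even function $u=e^{Bt^2/2}g$ solves $-u''+2Btu'=\Lambda u$, so it extends to an even entire function. We can thus write
\[
g(t)=e^{-Bt^2/2}F(t^2/2)\,,
\]
where $F$ is entire, real on $\R$, positive on $[0,\frac{\delta^2}2)$ and zero at $\frac{\delta^2}2$. By analyticity, it satisfies on all of $\R$
\begin{equation}\label{eq.F}
2yF''+(1-4By)F'+\Lambda F=0\,.
\end{equation}

\begin{lemma}\label{lem.G}
The function $G=e^{-2By}F\,(F''-2BF')$ is non-negative and strictly decreasing on $(-\infty,\frac{\delta^2}2]$.
\end{lemma}

\begin{proof}
We use three times the following fact. Let $U$ be a smooth real solution of
\[
2yU''+(\alpha+by)U'+\mu U=0\,,\qquad \alpha,\mu>0\,,\quad b\in\R\,,
\]
which is positive on $[0,\frac{\delta^2}2)$. Then $U>0$ and $U'<0$ on $(-\infty,\frac{\delta^2}2)$.

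Indeed, the equation gives $U'(0)<0$. Suppose that $y_0<\frac{\delta^2}2$ is the first zero of $U'$ on either side of $0$. Then $y_0U''(y_0)\geq0$. Also $U(y_0)>0$, by assumption if $y_0>0$ and by monotonicity if $y_0<0$. This contradicts the equation at $y_0$, and the fact follows.

Let $Y=-e^{-2By}F'$ and $Z=-Y'$, so that $G=FZ$. Equation \eqref{eq.F} reads $2yY'+Y=\Lambda e^{-2By}F$, and two successive differentiations give
\begin{align*}
2yY''+(3+4By)Y'+(\Lambda+2B)Y&=0\,,\\
2yZ''+(5+4By)Z'+(\Lambda+6B)Z&=0\,.
\end{align*}
On $(-\infty,\frac{\delta^2}2)$, the fact applied to $F$ shows that $F>0$, $F'<0$ and $Y>0$. Applied to $Y$, it shows that $Z>0$. Applied to $Z$, it shows that $Z'<0$. So $G$ is a product of two positive, strictly decreasing functions.
\end{proof}

\subsection{The test function and conclusion}
Let
\[
\psi=e^{-B\phi}F(\phi)\,.
\]
This function is real, smooth and bounded, and it vanishes on $\partial\Omega$. Using $\Delta\phi=1$ and then \eqref{eq.F}, we obtain
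\begin{align*}
\big(-\Delta+B^2|\nabla\phi|^2-B-\Lambda\big)\psi
&=-e^{-B\phi}\big((F''-2BF')|\nabla\phi|^2+F'+\Lambda F\big)\\
&=-e^{-B\phi}(F''-2BF')\big(|\nabla\phi|^2-2\phi\big)\,,
\end{align*}
where $F$ and its derivatives are evaluated at $\phi$.

Take $\chi\in\mathscr C_0^\infty(\R,[0,1])$ equal to $1$ near $0$, and put $\chi_n=\chi(s/n)$. The function $\chi_n\psi\in H^1_0(\Omega)$ is real and $|\mathbf A|=|\nabla\phi|$, so
\[
Q(\chi_n\psi)=\int_\Omega\Big(|\nabla(\chi_n\psi)|^2+\big(B^2|\nabla\phi|^2-B\big)\chi_n^2\psi^2\Big)\dd x\,.
\]
An integration by parts gives, with $G$ as in Lemma \ref{lem.G},
\[
Q(\chi_n\psi)-\Lambda\|\chi_n\psi\|^2=\int_\Omega|\nabla\chi_n|^2\psi^2\dd x-\int_\Omega\chi_n^2\,G(\phi)\big(|\nabla\phi|^2-2\phi\big)\dd x\,.
\]
As $n\to\infty$, the first integral is $\OO(1/n)$. By dominated convergence, the second tends to the integral in \eqref{eq.key}, which is positive by Lemma \ref{lem.G} and Proposition \ref{prop.phi}. Thus $Q(\chi_n\psi)<\Lambda\|\chi_n\psi\|^2$ for large $n$. The min-max principle yields Proposition \ref{prop.up}, and Theorem \ref{thm.main} is proved.\qed

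\begin{remark}
The article \cite{BLRR} also gives an explicit upper bound as $h\to0$, with $\delta$ fixed. We did not need it, but a function of $\phi$ recovers it quickly too. Assume that $v=\frac{\delta^2}2-\phi$ has a non-degenerate maximum at $x_0$. Let $f\in H^1(\Omega)$ be holomorphic with $f(x_0)=1$, and take $\psi=e^{Bv}u$ with $u=f(1-e^{-2Bv})$. The classical identity $Q(e^{Bv}u)=4\|e^{Bv}\partial_{\bar z}u\|^2$ and Green's formula give, with $\nu$ the outer normal,
\[
Q(\psi)=2B\int_\Omega|f|^2\nabla\phi\cdot\nabla e^{-2Bv}
=2B\Big(\int_{\partial\Omega}|f|^2\partial_\nu\phi-\int_\Omega e^{-2Bv}\operatorname{div}(|f|^2\nabla\phi)\Big)\,.
\]
The last integral tends to $0$ as $B\to\infty$, by dominated convergence. Bounding $\|\psi\|^2$ from below by the Laplace method near $x_0$, we get
\[
\inf\mathrm{sp}(\mathscr P_h)\leq\frac{2+o(1)}\pi\sqrt{\det\mathrm{Hess}_{x_0}\phi}\;e^{-2v(x_0)/h}\int_{\partial\Omega}|f|^2\partial_\nu\phi\,.
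\]
This is the estimate reached at the end of \cite[Section 4]{BLRR}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLTRS21}
J.-M. Barbaroux, L. Le Treust, N. Raymond and E. Stockmeyer.
On the semiclassical spectrum of the Dirichlet--Pauli operator.
\emph{J. Eur. Math. Soc.} 23 (2021), 3279--3321.

\bibitem{BLRR}
E. Bon-Lavigne, L. Le Treust, N. Raymond and J. Royer.
On Duclos--Exner's conjecture about waveguides in strong uniform magnetic fields.
arXiv:2205.12733 (2022). Our numbering refers to the arXiv version.

\bibitem{CLPS24}
B. Colbois, C. L\'ena, L. Provenzano and A. Savo.
A reverse Faber--Krahn inequality for the magnetic Laplacian.
arXiv:2403.11336 (2024).

\bibitem{DE95}
P. Duclos and P. Exner.
Curvature-induced bound states in quantum waveguides in two and three dimensions.
\emph{Rev. Math. Phys.} 7 (1995), 73--102.

\bibitem{EK05}
T. Ekholm and H. Kova\v{r}\'{\i}k.
Stability of the magnetic Schr\"odinger operator in a waveguide.
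\emph{Comm. Partial Differential Equations} 30 (2005), 539--565.

\bibitem{EKP16}
T. Ekholm, H. Kova\v{r}\'{\i}k and F. Portmann.
Estimates for the lowest eigenvalue of magnetic Laplacians.
\emph{J. Math. Anal. Appl.} 439 (2016), 330--346.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Second edition, Springer, 1983.

\bibitem{GJ92}
J. Goldstone and R. L. Jaffe.
Bound states in twisting tubes.
\emph{Phys. Rev. B} 45 (1992), 14100--14107.

\bibitem{HP17}
B. Helffer and M. Persson Sundqvist.
On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator.
\emph{J. Math. Anal. Appl.} 449 (2017), 138--153.

\bibitem{KL23}
A. Kachmar and V. Lotoreichik.
A geometric bound on the lowest magnetic Neumann eigenvalue via the torsion function.
arXiv:2312.06161 (2023).

\bibitem{KR14}
D. Krej\v{c}i\v{r}\'{\i}k and N. Raymond.
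Magnetic effects in curved quantum waveguides.
\emph{Ann. Henri Poincar\'e} 15 (2014), 1993--2024.

\bibitem{LRR24}
L. Le Treust, N. Raymond and J. Royer.
Magnetic Dirac operator in strips submitted to strong magnetic fields.
arXiv:2409.06284 (2024).

\bibitem{LL}
E. H. Lieb and M. Loss.
\emph{Analysis}.
Second edition, American Mathematical Society, 2001.

\bibitem{P81}
L. E. Payne.
Bounds for solutions of a class of quasilinear elliptic boundary value problems in terms of the torsion function.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 88 (1981), 251--265.

\bibitem{S81}
R. P. Sperb.
\emph{Maximum Principles and Their Applications}.
Academic Press, 1981.

\end{thebibliography}

\end{document}
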